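\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\title{A short proof that chemoattraction neither speeds up nor slows down the spreading in parabolic-elliptic Keller-Segel systems with logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spreading speed of the chemoattraction system
\[
\begin{cases}
u_t=u_{xx}-\chi(uv_x)_x+u(a-bu), & x\in\R,\\
0=v_{xx}-\lambda v+\mu u, & x\in\R,
\end{cases}
\]
with positive parameters. For $b>\chi\mu$, Salako, Shen and Xue proved that compactly supported populations spread at a speed between $2\sqrt a$ and an explicit number $c^*\ge 2\sqrt a$, and that they approach $a/b$ behind the front if $b>2\chi\mu$. We give a short proof of this theorem, based on maximum principles and interior estimates for linear parabolic equations. The upper bound holds because attraction can only decrease the moment $\int ue^{\sqrt a\,x}dx$. The lower bound holds because a power $u^\theta$, $\theta<1$, is a supersolution of an equation with constant coefficients wherever it is small. The proof also replaces $c^*$ by the sharp value $2\sqrt a$, as those authors conjectured. The same lemmas give short proofs of their results on front-like data and traveling waves.
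\end{abstract}

\noindent{\bf Key words.} Keller-Segel system, logistic source, spreading speed, exponential moment, maximum principle, traveling waves.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification.} 35B40, 35B50, 35C07, 35K57, 92C17.

\section{Introduction}

The subject of this paper is the speed of invasion in the Keller-Segel model
\begin{equation}\label{KS}
\begin{cases}
u_t=u_{xx}-\chi(uv_x)_x+u(a-bu), & x\in\R,\\
0=v_{xx}-\lambda v+\mu u, & x\in\R,
\end{cases}
\end{equation}
where $\chi,a,b,\lambda,\mu>0$. Cells of density $u$ diffuse, reproduce logistically, and move up the gradient of a chemical $v$ with sensitivity $\chi$. They secrete the chemical at rate $\mu$, and it decays at rate $\lambda$. Models of this kind go back to the work of Keller and Segel \cite{KeSe} on the aggregation of slime molds.

For $\chi=0$, the first equation is the Fisher-KPP equation \cite{Fisher,KPP}
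\begin{equation}\label{FKPP}
u_t=u_{xx}+u(a-bu).
\end{equation}
Its solutions with compactly supported data spread at the speed $2\sqrt a$, which is also the least speed of its traveling waves \cite{ArWe}. The usual proofs rely on the comparison principle, which \eqref{KS} lacks.

For \eqref{KS}, traveling waves were constructed by Nadin, Perthame and Ryzhik \cite{NPR}. Salako and Shen \cite{SaSh1,SaSh2} found bounds on the spreading speed that tend to $2\sqrt a$ as $\chi\to0$. Hamel and Henderson \cite{HaHe} showed that a large class of nonlocal drifts cannot slow the spreading down, and they expected that attractive drifts cannot speed it up. Salako, Shen and Xue \cite{SSX} proved that the speed is exactly $2\sqrt a$ if $\chi\mu<b$ and
\[
\text{\bf (H)}\qquad \Big(1+\frac12\,\frac{(\sqrt a-\sqrt\lambda)_+}{\sqrt a+\sqrt\lambda}\Big)\chi\mu\le b,
\]
and they conjectured that attraction never increases it. Fully parabolic systems are treated in \cite{ShXu,HSZ2}, and a recent account of the known results is given in \cite{Shen}. Our aim is a simpler proof of the main theorem of \cite{SSX}.

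\subsection{Statement of the main results}

Let $C^b_{\rm unif}(\R)$ be the space of bounded, uniformly continuous functions on $\R$. As in \cite{SSX}, we start from the following well-posedness result \cite[Theorems 1.1 and 1.5]{SaSh1}. It is stated there for $\lambda=\mu=1$, and the general case follows by rescaling.

\begin{prop}\label{wp}
Let $\chi\mu<b$ and $0\le u_0\in C^b_{\rm unif}(\R)$. Then \eqref{KS} has a unique classical solution with $u,v\in C([0,\infty);C^b_{\rm unif}(\R))$ and $u(0,\cdot)=u_0$. This solution is nonnegative.
\end{prop}

We write $u(t,x;u_0)$ for its first component. Let $C_c^+(\R)$ be the set of continuous, compactly supported $u_0\ge0$ with $u_0\not\equiv0$. The upper and lower spreading speeds are
\begin{align*}
c_+^*&=\inf\Big\{c>0\ \Big|\ \lim_{t\to\infty}\sup_{|x|\ge ct}u(t,x;u_0)=0\quad\forall\,u_0\in C_c^+(\R)\Big\},\\
c_-^*&=\sup\Big\{c>0\ \Big|\ \liminf_{t\to\infty}\inf_{|x|\le ct}u(t,x;u_0)>0\quad\forall\,u_0\in C_c^+(\R)\Big\}.
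\end{align*}
The main theorem is the following.

\begin{tm}\label{main}
Let $0<\chi\mu<b$.
\begin{itemize}
\item[(1)] $c_+^*\le2\sqrt a$.
\item[(2)] $c_-^*\ge2\sqrt a$. If in addition $2\chi\mu<b$, then for every $u_0\in C_c^+(\R)$,
\begin{equation}\label{conv}
\lim_{t\to\infty}\sup_{|x|\le ct}\Big|u(t,x;u_0)-\frac ab\Big|=0\qquad\forall\,0<c<2\sqrt a.
\end{equation}
\end{itemize}
\end{tm}

\begin{rk}
(1) Theorem \ref{main} contains \cite[Theorem 1.1]{SSX}. Part (2) is the same in both. Part (1) reads there $c_+^*\le c^*:=a^*+a/a^*$, where
\[
a^*=\max\Big\{0<\kappa\le\sqrt a\ \Big|\ \frac{(\kappa-\sqrt\lambda)_+}{\kappa+\sqrt\lambda}\le\frac{2(b-\chi\mu)}{\chi\mu}\Big\}.
\]
One has $c^*\ge2\sqrt a$, with equality exactly when {\bf (H)} holds. To our knowledge, the bound $2\sqrt a$ is new when {\bf (H)} fails.

(2) In the proof of $c_\pm^*=2\sqrt a$, the hypothesis $\chi\mu<b$ serves only to make the solution global and bounded. On the line, every solution with $0\le u_0\in C^b_{\rm unif}(\R)$ has these two properties, by \cite[Theorem 1.4]{HSZ1}. Hence $c_\pm^*=2\sqrt a$ for all positive parameters. Nothing below relies on \cite{HSZ1}.
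\end{rk}

The next two theorems are by-products of the proof. The first is \cite[Theorem 1.2]{SSX}, again with $2\sqrt a$ in place of $c^*$.

\begin{tm}\label{front}
Let $0<\chi\mu<b$. Suppose that $0\le u_0\in C^b_{\rm unif}(\R)$ vanishes for large $x$ and that $\liminf_{x\to-\infty}u_0(x)>0$. If $0<c<2\sqrt a<c'$, then
\[
\lim_{t\to\infty}\sup_{x\ge c't}u(t,x;u_0)=0\qquad\text{and}\qquad\liminf_{t\to\infty}\inf_{x\le ct}u(t,x;u_0)>0.
\]
If $2\chi\mu<b$, then also $\sup_{x\le ct}|u(t,x;u_0)-a/b|\to0$ as $t\to\infty$.
\end{tm}

A solution is \emph{entire} if it is defined for all $(t,x)\in\R^2$. A \emph{traveling wave with speed $c$} is a bounded nonnegative entire solution $(U(x-ct),V(x-ct))$ with $\liminf_{x\to-\infty}U(x)>0$ and $U(+\infty)=0$. Put $c_\kappa=\kappa+a/\kappa$ and $\kappa_0=\min\{\sqrt a,\sqrt\lambda\}$. The following is \cite[Theorem 1.4]{SSX}.

\begin{tm}\label{waves}
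Let $0<\chi\mu<b$.
\begin{itemize}
\item[(1)] For each $0<\kappa<\kappa_0$ there is a traveling wave with speed $c_\kappa$ such that $e^{\kappa x}U(x)\to1$ as $x\to\infty$. If $2\chi\mu<b$, then $U(-\infty)=a/b$.
\item[(2)] If $2\chi\mu<b$, there is a traveling wave with speed $c_{\kappa_0}$ and $U(-\infty)=a/b$.
\item[(3)] No traveling wave has speed less than $2\sqrt a$.
\end{itemize}
\end{tm}

The remaining result of that paper, \cite[Theorem 1.3]{SSX} on exponentially decaying data, is not treated here.

\subsection{Discussions}

We compare our proof of Theorem \ref{main} with the earlier ones and indicate where its ingredients come from.

\smallskip
\emph{The upper bound.} In \cite{SSX} it is obtained from a pointwise exponential barrier and Schauder's fixed point theorem. The barrier requires the logistic term to absorb the drift at each point, which is the origin of {\bf (H)}. We integrate against the exponential instead. Exchanging two variables then shows that the chemotactic term has the right sign. This symmetrization is familiar from the second moment identity for the planar Keller-Segel system, see for instance \cite{BDP}. We know of no earlier use of it for spreading speeds. The sign of $\chi$ is essential, since strong repulsion does accelerate fronts \cite{GHT}.

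\smallskip
\emph{The lower bound.} The proof in \cite{SSX} follows \cite{HaHe}. It uses a local-in-time Harnack inequality, which rests on heat kernel bounds, and an auxiliary nonlinear equation with truncated drift. It then applies the spreading theorem of Berestycki, Hamel and Nadin \cite{BHN} for heterogeneous media, and concludes by a comparison on expanding regions. For a related system, the later proof in \cite{HSZ2}, adapted from \cite{ShXu}, combines Harnack inequalities with a chain of persistence lemmas in moving frames.

We keep one observation of \cite{HaHe}: the drift matters only where $u$ could touch a small subsolution, and there it is small. No rate is needed for this smallness, so the strong maximum principle can replace the Harnack inequality. Ducrot and Jin \cite{DuJi,Jin} use the same device for prey-predator systems. We then remove the drift altogether by passing to $u^\theta$, a classical substitution of Cole-Hopf type. What remains is a single comparison with the usual moving cosine of Fisher-KPP theory. No spreading theorem is used, not even the one for \eqref{FKPP}.

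\smallskip
\emph{The convergence to $a/b$.} As in \cite{SSX}, we reduce it to a statement about entire solutions. That paper then quotes the stability theorem \cite[Theorem 1.8]{SaSh1}. We prove what is needed in Lemma \ref{liouville}, by a stationary form of the comparison of upper and lower bounds in \cite{TeWi,SaSh1}.

\medskip
Section 2 contains three lemmas. Theorems \ref{main} and \ref{front} are proved in Section 3. Section 4, which is not needed for the main theorem, proves Theorem \ref{waves}.

\section{Preliminary lemmas}

In this section we rewrite \eqref{KS} as a scalar equation and prove the lemmas used later. Put
\[
K(x)=\frac{\mu}{2\sqrt\lambda}e^{-\sqrt\lambda|x|},\qquad\beta=b-\chi\mu.
\]
For bounded $u\ge0$, the only bounded solution of the second equation in \eqref{KS} is $v=K*u$. We therefore call $u$ itself a solution. Since $K'(x)=-\sqrt\lambda\,\operatorname{sgn}(x)K(x)$ and $\int K=\mu/\lambda$,
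\begin{equation}\label{v}
|v_x|\le\sqrt\lambda\,v,\qquad\mu\inf u\le\lambda v\le\mu\sup u.
\end{equation}
The first equation in \eqref{KS} becomes
\begin{equation}\label{lin}
u_t=u_{xx}-\chi v_xu_x+ru,\qquad r:=a-\chi\lambda v-\beta u.
\end{equation}
For the solutions of Proposition \ref{wp}, the inequality $r\le a-\beta u$ and comparison with a constant give $u\le\max\{\|u_0\|_\infty,a/\beta\}$. Every bounded solution solves the linear equation \eqref{lin} with bounded coefficients. By the strong maximum principle, it is positive for $t>0$ unless $u_0\equiv0$.

\begin{lem}\label{compact}
If $0\le u\le M$ is a solution for $t>0$, then $u,u_x,u_{xx},u_t$ are bounded and uniformly H\"older continuous on $[1,\infty)\times\R$, with bounds depending only on $M$ and the parameters.

Consequently, if $0\le u_n\le M$ are solutions for $t>-t_n$, where $t_n\to\infty$, then a subsequence converges in $C^{1,2}_{\rm loc}(\R^2)$ to an entire solution $U$. Along it, $K*u_n\to K*U$ and $K'*u_n\to K'*U$ pointwise.
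\end{lem}

\begin{proof}
The interior $L^p$ estimates \cite[Chapter IV]{LSU} for \eqref{lin} give a uniform H\"older bound for $u$ on $t\ge1/2$. Since $K,K'\in L^1$, the coefficients $v_x$ and $r$ inherit it, and the interior Schauder estimates give the first assertion. The second follows from the Arzel\`a-Ascoli theorem and dominated convergence.
\end{proof}

The next lemma is the key to the lower bound.

\begin{lem}\label{key}
Let $u$ be a bounded positive solution for $t>0$. Let $0<\theta<1$, $\gamma<\theta a$ and $w=u^\theta$. Then there are $T,\eta>0$ such that
\[
w_t-w_{xx}>\gamma w\qquad\text{at every point where }t\ge T\text{ and }w\le\eta.
\]
\end{lem}

\begin{proof}
Put $p=u_x/u$. Using \eqref{lin} and completing the square, we get
\begin{equation}\label{power}
\frac{w_t-w_{xx}}{\theta w}=(1-\theta)p^2-\chi v_xp+r\ \ge\ a-\chi\lambda v-\beta u-\frac{\chi^2v_x^2}{4(1-\theta)}.
\end{equation}
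Suppose the lemma fails. Then there are points $(t_n,x_n)$, with $t_n\to\infty$ and $u(t_n,x_n)\to0$, at which the right side of \eqref{power} is at most $\gamma/\theta<a$. By Lemma \ref{compact}, we may assume that $u(t_n+\cdot,x_n+\cdot)$ converges to a bounded entire solution $U\ge0$. Since $U(0,0)=0$, the strong maximum principle gives $U(0,\cdot)\equiv0$. Hence $v$ and $v_x$ also tend to $0$ at $(t_n,x_n)$. The right side of \eqref{power} therefore tends to $a$, a contradiction.
\end{proof}

\begin{lem}\label{liouville}
Let $2\chi\mu<b$. If $U$ is a bounded entire solution and $\inf U>0$, then $U\equiv a/b$.
\end{lem}

\begin{proof}
Let $m=\inf U$ and $S=\sup U$, both taken over $\R^2$. Translate $U$ along a maximizing sequence and apply Lemma \ref{compact}. The limit is an entire solution with values in $[m,S]$ that equals $S$ at the origin. At this maximum point \eqref{lin} gives $r\ge0$, so $\chi\mu m+\beta S\le a$ by \eqref{v}. Since $m>0$, a minimizing sequence gives in the same way $a\le\chi\mu S+\beta m$. Together these yield $(b-2\chi\mu)(S-m)\le0$. Thus $S=m$, and then $a=bm$.
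\end{proof}

\section{Spreading speeds}

In this section we prove Theorems \ref{main} and \ref{front}. We write $u=u(t,x;u_0)$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\kappa=\sqrt a$ and
\[
E(t)=\int_\R u(t,x)e^{\kappa x}\,dx.
\]
We first check that $E$ is finite. Since $u_0$ is bounded and vanishes for large $x$, we have $u_0\le Ae^{-2\kappa x}$ for some $A$. With $B=4\kappa^2+2\kappa\chi\|v_x\|_\infty+\|r\|_\infty$, the function $Ae^{Bt-2\kappa x}$ is a positive supersolution of the linear equation \eqref{lin}, so it lies above $u$. Hence
\begin{equation}\label{crude}
u(t,x)e^{\kappa x}\le\max\{\|u\|_\infty,Ae^{Bt}\}\,e^{-\kappa|x|}.
\end{equation}

Multiply the first equation of \eqref{KS} by $e^{\kappa x}\zeta(x/n)$, where $\zeta\in C_c^\infty(\R)$ equals $1$ near $0$. Integrate, move all $x$-derivatives onto this test function, and let $n\to\infty$. By \eqref{crude} and dominated convergence,
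\begin{equation}\label{moment}
E(t)=E(0)+\int_0^t\!\!\int_\R\big(\kappa^2+\chi\kappa v_x+a-bu\big)\,ue^{\kappa x}\,dx\,d\tau.
\end{equation}
The kernel $K'$ is odd. Exchanging $x$ and $y$, we find at each fixed time
\begin{align*}
\int_\R v_x\,ue^{\kappa x}\,dx&=\iint K'(x-y)\,e^{\kappa x}\,u(x)u(y)\,dx\,dy\\
&=\frac12\iint K'(x-y)\big(e^{\kappa x}-e^{\kappa y}\big)u(x)u(y)\,dx\,dy\ \le\ 0.
\end{align*}
The double integrals converge absolutely by \eqref{crude}, and the inequality holds because $K'(x-y)$ and $e^{\kappa x}-e^{\kappa y}$ have opposite signs. Now \eqref{moment} and Gronwall's inequality give
\[
E(t)\le E(0)e^{2at}.
\]
For $t\ge1$, Lemma \ref{compact} gives $2|u_x|\le C$ with $C$ independent of $(t,x)$. Therefore
\begin{equation}\label{upper}
u(t,x)^2=-2\int_x^\infty uu_y\,dy\le Ce^{-\kappa x}E(t)\le CE(0)\,e^{-\sqrt a\,(x-2\sqrt a\,t)}.
\end{equation}
So $\sup_{x\ge ct}u(t,x)\to0$ for every $c>2\sqrt a$. The same applies to the solution $u(t,-x)$, and $c_+^*\le2\sqrt a$ follows.
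\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The argument applies to every bounded positive solution $u$. Fix $0<c<2\sqrt a$.

\smallskip
\noindent{\bf Step 1.} \emph{The lower bound.} Choose $\omega>0$ and $0<\theta<1$ such that
\[
\gamma:=\frac{c^2}4+\omega^2<\theta a,
\]
and let $w,T,\eta$ be as in Lemma \ref{key}. Put $L=\pi/(2\omega)$, and choose $\delta>0$ with
\begin{equation}\label{delta}
\delta e^{cL/2}<\min\Big\{\eta,\ \min_{|x|\le cT+L}w(T,x)\Big\}.
\end{equation}
For $|s|\le c$, consider on the strip $\{t\ge T,\ |x-st|\le L\}$ the function
\[
\phi(t,x)=\delta e^{-s(x-st)/2}\cos\big(\omega(x-st)\big).
\]
It satisfies $0\le\phi<\eta$ and
\[
\phi_t-\phi_{xx}=\Big(\frac{s^2}4+\omega^2\Big)\phi\le\gamma\phi.
\]

We claim that $\phi<w$ on the strip. This holds at $t=T$ by \eqref{delta}, and on the two sides because $\phi=0$ there. If the claim fails, there is a first time at which $w=\phi$ somewhere, and the point of contact is interior. At that point $w<\eta$ and $(w-\phi)_t\le0\le(w-\phi)_{xx}$, so
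\[
w_t-w_{xx}\le\phi_t-\phi_{xx}\le\gamma w.
\]
This contradicts Lemma \ref{key} and proves the claim. In particular $w(t,st)>\delta$ for $t\ge T$. Since $T$ and $\delta$ do not depend on $s$,
\begin{equation}\label{lower}
u(t,x)>\delta^{1/\theta}\qquad\text{for }t\ge T,\ |x|\le ct.
\end{equation}
Hence $c_-^*\ge2\sqrt a$.

\smallskip
\noindent{\bf Step 2.} \emph{The convergence.} Let $2\chi\mu<b$, $t_n\to\infty$ and $|x_n|\le ct_n$. By Lemma \ref{compact}, a subsequence of $u(t_n+\cdot,x_n+\cdot)$ converges to a bounded entire solution $U$. Take $c<\tilde c<2\sqrt a$. For each fixed $(t,x)$ we have $|x_n+x|\le\tilde c\,(t_n+t)$ when $n$ is large. So Step 1, applied with $\tilde c$, gives $\inf U>0$. By Lemma \ref{liouville}, $u(t_n,x_n)\to a/b$ along the subsequence. As the sequence $(t_n,x_n)$ was arbitrary, \eqref{conv} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{front}]
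The proof of \eqref{upper} used only that $u_0$ is bounded and vanishes for large $x$. This gives the first limit.

Let $w,T,\eta,L$ be as in Step 1 above. By \eqref{power}, $w_t\ge w_{xx}-Cw$ for all $t>0$ and some constant $C$. Hence $w(T,\cdot)\ge e^{-CT}G_T*u_0^\theta$, where $G_T$ is the heat kernel. The right side has a positive infimum on $(-\infty,cT+L]$. Step 1 therefore applies to all translates $u(t,x+y)$, $y\le0$, with the same $T$ and $\delta$. Thus \eqref{lower} holds for all $x\le ct$, and Step 2 applies to any sequence with $x_n\le ct_n$.
\end{proof}

\section{Traveling wave solutions}

In this section we prove Theorem \ref{waves}. The barriers in part (1) and the use of local minima in part (2) come from \cite{SaSh2,SSX}. There the fixed point map is the long-time limit of a nonlinear parabolic flow. Here it solves a linear ordinary differential equation, in the manner of \cite{Ma}.

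Let $U(x-ct)$ be a bounded nonnegative solution with $U\not\equiv0$. Then $U>0$, and the proof of Theorem \ref{main}(2) applies to it. Along the ray $x=st$ we obtain
\begin{equation}\label{ray}
\liminf_{t\to\infty}U((s-c)t)>0\qquad\text{for }|s|<2\sqrt a,
\end{equation}
and $U((s-c)t)\to a/b$ if $2\chi\mu<b$. For $c>0$, the choice $s=0$ gives every assertion of Theorem \ref{waves} about $x\to-\infty$.

\begin{proof}[Proof of Theorem \ref{waves}]
(1) Let $c=c_\kappa$ and $M=a/\beta$. Fix $\nu$ with $\kappa<\nu<\min\{2\kappa,\sqrt a\}$, so that $\sigma:=c\nu-\nu^2-a>0$. Put
\[
U^+=\min\{M,e^{-\kappa x}\},\qquad U^-=(e^{-\kappa x}-De^{-\nu x})_+,
\]
where $D\ge1$ is so large that $U^-\le U^+$. Let $\mathcal E=\{u\in C(\R)\mid U^-\le u\le U^+\}$, with the topology of locally uniform convergence. The function $f(z)=2az-\beta z^2$ is increasing on $[0,M]$. For $u\in\mathcal E$ and $v=K*u$, consider
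\begin{equation}\label{ode}
\mathcal L_uU:=-U''-(c-\chi v')U'+(a+\chi\lambda v)U=f(u).
\end{equation}
The coefficients are bounded and continuous, and the one of order zero is at least $a$. So $\mathcal L_u$ satisfies the maximum principle on $\R$ and on half-lines, for supersolutions bounded below. Moreover \eqref{ode} has a unique bounded solution $\Phi(u)$, and $\Phi(u)\ge0$.

Since $\kappa<\sqrt\lambda$, \eqref{v} gives $\kappa v'\le\lambda v$. Hence
\[
\mathcal L_uM\ge aM=f(M)\ge f(u),\qquad
\mathcal L_ue^{-\kappa x}=\big(2a+\chi(\lambda v-\kappa v')\big)e^{-\kappa x}\ge f(u),
\]
and so $\Phi(u)\le U^+$.

Next, $v\le K*e^{-\kappa\,\cdot}=\mu e^{-\kappa x}/(\lambda-\kappa^2)$. On the half-line $\{U^->0\}$ we have $x>0$ and $|(U^-)'|\le\nu e^{-\kappa x}$. There,
\begin{align*}
\mathcal L_uU^--f(U^-)&=-D\sigma e^{-\nu x}+\chi v'(U^-)'+\chi\lambda vU^-+\beta(U^-)^2\\
&\le-D\sigma e^{-\nu x}+Ce^{-2\kappa x},
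\end{align*}
with $C$ independent of $D$ and $u$. We take $D\ge C/\sigma$. Then $\mathcal L_uU^-\le f(U^-)\le f(u)$ on this half-line, and so $\Phi(u)\ge U^-$.

Thus $\Phi$ maps the closed convex set $\mathcal E$ into itself. By \eqref{ode}, the functions in $\Phi(\mathcal E)$ are uniformly bounded together with two derivatives, so $\Phi(\mathcal E)$ is relatively compact. If $u_n\to u$ in $\mathcal E$, every limit point of $\Phi(u_n)$ is a bounded solution of \eqref{ode}, so $\Phi$ is continuous. The Schauder-Tychonoff theorem gives a fixed point $U$. Then $U(x-ct)$ solves \eqref{lin}, and $U^-\le U\le U^+$ implies $e^{\kappa x}U(x)\to1$ as $x\to\infty$.

\smallskip
(2) Take the waves $U_n\le M$ from (1) with $\kappa_n\uparrow\kappa_0$, translated so that $U_n(0)=a/(2b)$. By Lemma \ref{compact}, a subsequence converges to a solution $U(x-ct)$ with $c=c_{\kappa_0}$ and $U(0)=a/(2b)$. As noted above, $U>0$ and $U(-\infty)=a/b$. Lemma \ref{liouville} gives $\inf U=0$, so $\liminf_{x\to\infty}U(x)=0$.

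By Lemma \ref{key} with $\theta=1/2$ and $\gamma=0$, the function $W=\sqrt U$ satisfies $-cW'-W''>0$ wherever $W\le\eta$. So $W$ has no local minimum of height at most $\eta$. Take $x_0>0$ with $W(x_0)<\min\{\eta,W(0)\}$. Then $W(x)\le W(x_0)$ for all $x>x_0$, since otherwise $W$ would have such a minimum in $(0,x)$. As $W(x_0)$ can be taken arbitrarily small, $U(+\infty)=0$.

\smallskip
(3) If $c<2\sqrt a$, take $\max\{c,0\}<s<2\sqrt a$ in \eqref{ray}. This contradicts $U(+\infty)=0$.
\end{proof}

\end{document}
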